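\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remk}[theo]{Remark}

\title{Cubic graphs with small independence ratio: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $i(3,\infty)$ be the limit, as $g\to\infty$, of the infimum of $\alpha(G)/|V(G)|$ over cubic graphs $G$ of girth at least $g$. In 2017, Balogh, Kostochka and Liu proved that $i(3,\infty)\le 0.454$ by a weighted first moment count and a computer-assisted optimization. Bounds slightly below $0.451$ are known from spin glass theory. We give a short elementary proof that $i(3,\infty)\le 1-\frac18\log_2 21<0.451$. It estimates the average of $16^{\alpha}$ in the configuration model by completing one square and applying Pascal's rule, and it can be checked by hand.
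\end{abstract}

\section{Introduction}

For a graph $G$, write $\alpha(G)$ for the largest number of pairwise non-adjacent vertices, and call $\alpha(G)/|V(G)|$ the {\em independence ratio} of $G$. Let $i(r,g)$ be the infimum of this ratio among $r$-regular graphs with no cycle shorter than $g$. It is nondecreasing in $g$, and its limit is denoted by $i(r,\infty)$. Bollob\'as~\cite{B1} used random cubic graphs to show that $i(3,\infty)<6/13$, and McKay~\cite{MK} lowered the bound to $0.45537$. Thirty years later came the following result.

\begin{theo}[Balogh, Kostochka and Liu~\cite{BKL}]\label{BKL}
$i(3,\infty)\le 0.454$.
\end{theo}

Its proof builds on McKay's theorem, counts certain almost independent sets with weights, and then maximizes a function of three variables with the help of a computer.

Stronger bounds come from statistical physics. Lelarge and Oulamara~\cite{LO} proved the one-step replica symmetry breaking bound for random regular graphs, computed earlier in~\cite{BKZZ}. It implies that for all $r\ge3$, $\lambda>1$ and $0\le q\le1$,
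\begin{equation}\label{rsb}
i(r,\infty)\ln\lambda\le \ln\bigl(1+(\lambda-1)(1-q)^r\bigr)-\frac r2\ln\bigl(1-(1-1/\lambda)q^2\bigr).
\end{equation}
For $r=3$ the best choice of parameters gives $0.45086$, which Harangi~\cite{H} improved to $0.45079$. The proof in~\cite{LO} uses a spin system at positive temperature, a replica expansion, an interpolation driven by a random walk, and limits in several parameters. For $r\ge 20$, Cs\'oka and Harangi~\cite{CH}, extending work of Ding, Sly and Sun~\cite{DSS}, recovered~\eqref{rsb} by a refined first moment count and showed that the optimized bound is sharp for random regular graphs. From below, Cs\'oka and Gerencs\'er~\cite{CG} recently obtained $i(3,\infty)>22/49>0.4489$.

We give a short proof of Theorem~\ref{BKL} in the following stronger form.

\begin{theo}\label{main}
$i(3,\infty)\le 1-\frac18\log_2 21=0.45096\ldots$
\end{theo}

To deduce Theorem~\ref{BKL} it suffices to note that $21^8>2^{35}$, so that this constant is less than $29/64=0.453125$.

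The constant is not new: it is the case $\lambda=16$, $q=2/3$ of~\eqref{rsb}. Our contribution is the proof, which is a form of the interpolation method of Guerra and Toninelli~\cite{GT}, brought to sparse graphs in~\cite{FL,PT}. Following Salez~\cite{S} and~\cite{LO}, we work with partial pairings, and as in~\cite{LO} we trade edges for constraints on single vertices. The effect of a new edge on $\alpha$ is described as in Bayati, Gamarnik and Tetali~\cite{BGT}. The simplification comes from applying these ideas directly to the average of $16^{\alpha}$. (For interpolation of moments in mean field spin glasses, see Talagrand~\cite{T}.) This average satisfies a {\em linear} recursive inequality with positive coefficients, which can simply be iterated. No spin system, concentration estimate or optimization is needed, and the only result we quote is the classical theorem on short cycles in random pairings.

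\section{Preliminaries}

\subsection{Notation}
Throughout, $n$ is a positive even integer, $M=3n/2$, and $[n]=\{1,\ldots,n\}$. The elements of $[n]$ are {\em vertices}, and the $2M$ elements of $W=[n]\times[3]$ are {\em points}. The point $(v,j)$ {\em belongs to} the vertex $v$.

\subsection{The Configuration Model}
A {\em pairing} is a partition $F$ of $W$ into $M$ pairs. Replacing each pair $\{(u,j),(v,j')\}$ by an edge $uv$ yields a cubic multigraph $\pi(F)$ on $[n]$. We count loops and double edges as cycles of lengths $1$ and $2$, so a multigraph of girth at least $3$ is simple.

\begin{theo}[Bollob\'as~\cite{B2}, Wormald~\cite{W}]\label{BW}
Fix $g\ge3$, and let $F$ be a uniformly random pairing. As $n\to\infty$, the probability that $\pi(F)$ has girth at least $g$ tends to $\exp\bigl(-\sum_{k=1}^{g-1}2^{k-1}/k\bigr)>0$.
\end{theo}

\section{Frozen points in partial pairings}

\begin{defn}
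A {\em partial pairing of type $(m,k)$} is a family $P$ of disjoint subsets of $W$ consisting of $m$ pairs and $k$ singletons. The remaining $2M-2m-k$ points are {\em free}. A set $I\subseteq[n]$ is {\em independent in $P$} if no member of $P$ is a subset of $I\times[3]$. The maximum size of such a set is $\alpha(P)$. A point is {\em frozen} if its vertex lies in every independent set of size $\alpha(P)$.
\end{defn}

Thus a pair acts as an edge, while a singleton bans its vertex from all independent sets. The pairings are the partial pairings of type $(M,0)$, and $\alpha(F)=\alpha(\pi(F))$ whenever $\pi(F)$ is simple.

\begin{lemma}\label{frozen}
Let $e$ be a set of one or two free points of a partial pairing $P$. Then $\alpha(P\cup\{e\})$ equals $\alpha(P)-1$ if all points of $e$ are frozen in $P$, and equals $\alpha(P)$ otherwise.
\end{lemma}

\begin{proof}
The independent sets of $P\cup\{e\}$ are the independent sets $I$ of $P$ with $e\not\subseteq I\times[3]$. If some point of $e$ is not frozen, then some maximum independent set of $P$ misses its vertex, and so remains independent. If all points of $e$ are frozen, then no maximum independent set of $P$ remains independent, but deleting the vertex of one point of $e$ repairs any of them.
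\end{proof}

\section{The set up of the proof}

\subsection{Restating the theorem}
For $2m+k\le 2M$, let $Z(m,k)$ be the average of $16^{\alpha(P)}$ over all partial pairings $P$ of type $(m,k)$. We will prove the following estimate.

\begin{theo}\label{moment}
For every positive even $n$,
$$Z(M,0)\le (M+1)(2M+1)\left(\frac{16}{\sqrt{21}}\right)^n.$$
\end{theo}

Theorem~\ref{moment} implies Theorem~\ref{main}. Indeed, fix $g\ge3$ and $\beta>1-\frac18\log_2 21$, so that $16^\beta>16/\sqrt{21}$. By Markov's inequality, a uniformly random pairing $F$ satisfies
\begin{equation}\label{markov}
\Pr\bigl(\alpha(F)\ge\beta n\bigr)\le 16^{-\beta n}Z(M,0)\to0\qquad\mbox{as }n\to\infty.
\end{equation}
Hence, by Theorem~\ref{BW}, for large $n$ there is a pairing $F$ such that $\pi(F)$ has girth at least $g$ and $\alpha(F)<\beta n$. So $i(3,g)<\beta$ for all such $g$ and $\beta$, as required.

\subsection{Trading a pair for at most one singleton}

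\begin{lemma}\label{step}
If $N:=2M-2m-k\ge2$, then
$$Z(m+1,k)\le\frac{N}{N-1}\cdot\frac{Z(m,k)+16\,Z(m,k+1)}{12}.$$
\end{lemma}

\begin{proof}
Fix $P$ of type $(m,k)$, and suppose that exactly $yN$ of its $N$ free points are frozen. By Lemma~\ref{frozen}, adding a uniformly random free point as a singleton multiplies $16^{\alpha(P)}$, on average, by
$$A_1=1-\frac{15}{16}\,y,$$
and adding a uniformly random pair of free points multiplies it, on average, by
$$A_2=1-\frac{15}{16}\cdot\frac{y(yN-1)}{N-1}
=\frac{N\bigl(1-\frac{15}{16}y^2\bigr)-A_1}{N-1}
\le\frac N{N-1}\Bigl(1-\frac{15}{16}\,y^2\Bigr).$$
Since
\begin{equation}\label{square}
\frac{1+16A_1}{12}-\Bigl(1-\frac{15}{16}\,y^2\Bigr)=\frac{15}{16}\Bigl(y-\frac23\Bigr)^2\ge0,
\end{equation}
we obtain
\begin{equation}\label{pointwise}
A_2\le \frac N{N-1}\cdot\frac{1+16A_1}{12}.
\end{equation}

Now let $P$ be uniformly random of type $(m,k)$. Each of the two random extensions is then uniform among the partial pairings of its type. Indeed, every $P$ has the same number of extensions, and each partial pairing of type $(m,k+1)$ or $(m+1,k)$ extends exactly $k+1$ or $m+1$ choices of $P$, respectively. So $16^{\alpha(P)}A_1$ has mean $Z(m,k+1)$, and $16^{\alpha(P)}A_2$ has mean $Z(m+1,k)$. Multiplying~\eqref{pointwise} by $16^{\alpha(P)}$ and averaging proves the lemma.
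\end{proof}

\section{Completion of the proof of Theorem~\ref{moment}}

We remove the pairs one at a time. We claim that for $0\le j\le M$,
\begin{equation}\label{iterate}
Z(M,0)\le\frac{j+1}{12^j}\sum_{k=0}^j\binom jk16^k\,Z(M-j,k).
\end{equation}
For $j=0$ this is an equality. To pass from $j-1$ to $j$, apply Lemma~\ref{step} with $m=M-j$ to each term $Z(M-j+1,k)$ with $0\le k\le j-1$. Here $N=2j-k\ge j+1$, so $\frac N{N-1}\le\frac{j+1}j$, and Pascal's rule gives~\eqref{iterate}.

At $j=M$ only singletons remain. A partial pairing without pairs is just a subset of $W$, and its independence number counts the vertices having no point in this subset. Choosing the subset separately at each vertex, we get
\begin{equation}\label{product}
\sum_{k=0}^{2M}\binom{2M}k2^k\,Z(0,k)=(16+3\cdot2+3\cdot2^2+2^3)^n=42^n.
\end{equation}

It remains to compare the coefficients in~\eqref{iterate} and~\eqref{product}. Let $0\le k\le M$. The binomial theorem gives $\binom{2M-k}M7^M\le(7+1)^{2M-k}$ and $\binom{2M}M\ge4^M/(2M+1)$. Therefore
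\begin{equation}\label{compare}
8^k\,\frac{\binom Mk}{\binom{2M}k}=8^k\,\frac{\binom{2M-k}M}{\binom{2M}M}\le(2M+1)\left(\frac{16}7\right)^M.
\end{equation}
Using~\eqref{iterate} with $j=M$, then~\eqref{compare}, and then~\eqref{product}, we conclude that
\begin{align*}
Z(M,0)&\le\frac{(M+1)(2M+1)}{12^M}\left(\frac{16}7\right)^M\sum_{k=0}^{M}\binom{2M}k2^k\,Z(0,k)\\
&\le(M+1)(2M+1)\left(\frac4{21}\right)^{3n/2}42^n
=(M+1)(2M+1)\left(\frac{16}{\sqrt{21}}\right)^n.
\end{align*}
Theorem~\ref{moment} follows, and with it Theorems~\ref{main} and~\ref{BKL}.\qed

\begin{remk}
Conditioned on being simple, $\pi(F)$ is a uniformly random cubic graph on $[n]$. So~\eqref{markov} and Theorem~\ref{BW} with $g=3$ also show that a random cubic graph has independence ratio below $0.451$ with probability tending to $1$. The corresponding statement for $0.454$ was raised as a question in~\cite{BKL}; it follows from~\cite{LO} as well.
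\end{remk}

\begin{remk}
The values $16$ and $2/3$ were chosen to keep the arithmetic small. Take any degree $r\ge3$, put $M=rn/2$, and average $\lambda^{\alpha}$ with $\lambda>1$. Let $c=1-1/\lambda$, and let $0<q<1$ satisfy $a:=1-2q+cq^2>0$. Then~\eqref{square} becomes
$$a+2q(1-cy)-(1-cy^2)=c(y-q)^2.$$
Since $a+(1-cq^2)=2(1-q)$, the proof of~\eqref{compare} gives
$$\binom Mk a^{M-k}(2q)^k\le\frac{2M+1}{(1-cq^2)^M}\binom{2M}kq^k(1-q)^{2M-k}.$$
Finally, \eqref{product} becomes $\sum_k\binom{2M}kq^k(1-q)^{2M-k}Z(0,k)=(1+(\lambda-1)(1-q)^r)^n$. Together with the degree $r$ version of Theorem~\ref{BW}, the same argument thus proves~\eqref{rsb} for all such $\lambda$ and $q$.
\end{remk}

\end{document}
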